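\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\goesw}{\xrightarrow{\mathrm{w}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\sol}{sol}

\begin{document}

\title[Reflexive subspaces of Banach lattices]
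{Reflexive Subspaces of\\ Order Continuous Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach lattice, order continuous norm, un-convergence, reflexive subspace, weakly compact operator, factorization}
\subjclass[2020]{Primary: 46B42. Secondary: 46B03, 46B10, 47B07}

\begin{abstract}
A Banach lattice is order continuous if every decreasing net with infimum zero is norm null. A reflexive subspace of such a lattice is known to embed into a reflexive Banach lattice when the lattice is atomic or does not contain $c_0$. In this paper, we show that every separable reflexive subspace of any order continuous Banach lattice embeds almost isometrically into a reflexive Banach lattice, and that this fails without separability. We give an intrinsic characterization of these spaces. We also show that a weakly compact operator into a separable order continuous Banach lattice always factors through a subspace of a reflexive Banach lattice and through a quotient of one, but need not factor through a reflexive Banach lattice.
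\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the terminology. A Banach lattice $X$ is \term{order continuous} if $x_\alpha\downarrow0$ implies $\norm{x_\alpha}\to0$. It is a \term{KB-space} if every norm bounded increasing sequence converges or, equivalently, if $X$ does not contain $c_0$. Reflexive Banach lattices are KB-spaces, and KB-spaces are order continuous. The \term{solid hull} $\sol W$ of a set $W\subseteq X$ consists of all $x$ such that $\abs{x}\le\abs{w}$ for some $w\in W$. A sequence $(x_n)$ is \term{un-null} if $\bignorm{\abs{x_n}\wedge u}\to0$ for every $u\in X_+$.

Deng, O'Brien, and Troitsky \cite{DOT} proved that every un-null sequence has an almost disjoint subsequence, and that in an order continuous Banach lattice with a weak unit un-convergence is convergence in measure. These facts express the Kadec--Pe{\l}czy\'nski dichotomy \cite{KP,FJT}: a subspace of such a lattice either embeds into an $L_1$-space or contains a normalized almost disjoint sequence. The dichotomy restricts the subspaces that may occur. We ask which subspaces do occur, and whether the lattice may be chosen reflexive when the subspace is.

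The usual approach to the second question is the interpolation method of Davis, Figiel, Johnson, and Pe{\l}czy\'nski \cite{DFJP}. It produces a reflexive lattice from a set whose solid hull is relatively weakly compact. In an atomic order continuous lattice, and in a KB-space \cite{Abr}, every weakly compact set has this property. In these two cases, therefore, reflexive subspaces embed into reflexive lattices, and weakly compact operators into the lattice factor through reflexive lattices; see Figiel, Johnson, and Tzafriri \cite{FJT} and Aliprantis and Burkinshaw \cite{AB84}. In a general order continuous lattice, solid hulls do not preserve weak compactness; see \cite{CW}. Talagrand \cite{Tal} found a weakly compact operator from $\ell_1$ to $C[0,1]$ which does not factor through a reflexive lattice. As far as we know, the general order continuous case has not been settled for either problem.

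In this paper, we settle it for both. Let $X$ be an order continuous Banach lattice with a weak unit. We prove the following.
\begin{enumerate}
\item Every reflexive subspace of $X$ embeds almost isometrically into a reflexive Banach lattice (Theorem~\ref{reflexive}). Without a weak unit, there is a counterexample of density $\aleph_1$ (Theorem~\ref{counter}).
\item A reflexive space embeds into some such $X$ iff it embeds into an unconditional sum of spaces isomorphic to subspaces of $L_1$-spaces over probability measures. This is also equivalent to a condition on the functionals of the space itself (Theorem~\ref{char}). The corresponding problem for unconditional bases was solved by Johnson and Zheng \cite{JZ}.
\item Every weakly compact operator into $X$ factors through a subspace of a reflexive Banach lattice (Theorem~\ref{reflexive}) and through a quotient of one (Corollary~\ref{quotient}). In particular, no weakly compact operator from $\ell_1$ to $X$ behaves like Talagrand's. Nevertheless, there is a weakly compact operator into $c_0(L_1)$ which does not factor through any reflexive Banach lattice (Theorem~\ref{counter}).
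\end{enumerate}
The positive results rest on one idea. Instead of interpolating inside $X$, we embed $X$ into another lattice by replacing each function with the mean of a large random sample of its values. By the law of large numbers, taking the modulus in the new lattice is almost weakly continuous.

\section{Basic facts}

All spaces are real, all operators are linear and bounded, and ``embeds'' means ``is linearly isomorphic to a closed subspace of''. We write $B_E$ for the closed unit ball of $E$, and $L_1$ for $L_1[0,1]$. We use the Eberlein--\v Smulian theorem without mention, as well as the fact that a subset of $L_1(\mu)$, with $\mu$ finite, is relatively weakly compact iff it is bounded and uniformly integrable.

Let $X$ be an order continuous Banach lattice. Its order intervals are weakly compact, and each separable subset lies in a band with a weak unit. If $X$ has a weak unit $e$, then it has an \term{AL-representation} \cite[Theorem~1.b.14]{LT}. That is, for some probability measure $\mu$ we may view $X$ as an ideal of $L_1(\mu)$ with $e=\one$, so that the inclusions $L_\infty(\mu)\subseteq X\subseteq L_1(\mu)$ are continuous. Each $g\in X^*$ is then a function, and $g(x)=\int gx\,d\mu$. By \cite[Theorem~4.6]{DOT}, a sequence in $X$ is un-null iff it converges to zero in measure. In particular, an order bounded sequence which converges in measure converges in norm, and
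\begin{equation}\label{un}
  \lim_{\delta\to0}\sup\bigl\{\bignorm{\abs{x}\wedge u} : x\in X,\ \norm{x}_1\le\delta\bigr\}=0
  \qquad(u\in X_+).
\end{equation}

The following inequalities hold for real numbers and, therefore, in every vector lattice:
\begin{gather}
  \Bigabs{\,\Bigabs{\sum_{i=1}^m x_i}-\Bigabs{\sum_{i=1}^m(-1)^ix_i}\,}
    \le2\sum_{i<j}\abs{x_i}\wedge\abs{x_j},\label{signs}\\
  \sum_{i=1}^m\abs{x_i}\le\bigvee_{i=1}^m\abs{x_i}+\sum_{i<j}\abs{x_i}\wedge\abs{x_j}.\label{sup}
\end{gather}
For \eqref{signs}, apply the identity $\bigl\lvert\abs{u+v}-\abs{u-v}\bigr\rvert=2\bigl(\abs{u}\wedge\abs{v}\bigr)$ to the sums of the even and of the odd terms.

The next lemma is the lattice form of the theorem of \cite{DFJP}; cf.\ \cite{AB84}.

\begin{lemma}\label{DFJP}
  Let $Y$ be an order continuous Banach lattice with a weak unit, and let $T\colon E\to Y$ be an operator such that $\sol(TB_E)$ is relatively weakly compact. For every $\varepsilon>0$ there are a reflexive Banach lattice $R$ with a weak unit and an operator $S\colon E\to R$ such that $\norm{Tx}\le\norm{Sx}\le\norm{Tx}+\varepsilon\norm{x}$ for all $x$.
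\end{lemma}

\begin{proof}
  The convex hull of $\sol(TB_E)$ is solid and relatively weakly compact. By \cite[Theorems~5.37 and~5.41]{AB}, there are a reflexive Banach lattice $R$ and an injective lattice homomorphism $J\colon R\to Y$ with $TB_E\subseteq JB_R$. Put $S=J^{-1}T$ and give $R$ the equivalent lattice norm $\norm{Jr}+\varepsilon\norm{r}$. Disjoint families of non-zero vectors are countable in $Y$, hence also in $R$. It follows that $R$ has a weak unit.
\end{proof}

Our examples are indexed by trees of finite height, as in \cite{OS,JZ}. Let $\mathcal S_m$ be the set of all sequences of positive integers of length $0,\dots,m-1$, and let $\mathcal T_m$ be the set of those of length $1,\dots,m$. We write $sk$ for the sequence $s$ followed by the integer $k$, and $s\prec t$ if $s$ is a proper initial segment of $t$. A \term{branch} of $\mathcal T_m$ is a chain $t_1\prec\dots\prec t_m$.

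\section{Sample means and solid hulls}

The following lemma is the weak law of large numbers, applied under many densities at once.

\begin{lemma}\label{sample}
  Let $\mu$ be a probability measure on $\Omega$, let $H\subseteq L_1(\mu)$ be relatively weakly compact, and let $\delta>0$. There exist a probability measure $\nu$, an operator $A\colon L_1(\mu)\to L_1(\nu)$, and a uniformly bounded family of functions $\rho_h\ge0$, indexed by $h\in B_{L_\infty(\mu)}$, such that for every $h$
  \begin{gather}
    \Bigabs{\int fh\,d\mu}\le\int\abs{Af}\rho_h\,d\nu\le\int\abs{fh}\,d\mu
      \qquad\bigl(f\in L_1(\mu)\bigr),\label{s1}\\
    \int\abs{Af}\rho_h\,d\nu\le\Bigabs{\int fh\,d\mu}+\delta
      \qquad(f\in H).\label{s2}
  \end{gather}
\end{lemma}

\begin{proof}
  Choose $t$ so that each $f\in H$ may be written as $f'+f''$ with $\abs{f'}\le t$ and $\norm{f''}_1\le\delta/4$. Choose $N$ with $t/\sqrt N\le\delta/2$. Let $\mu_0$ be the product of $\mu$ and the uniform probability on $\{-1,0,1\}$. For $h\in B_{L_\infty(\mu)}$, put
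  \[
    r_h(\omega,1)=3h^+(\omega),\quad r_h(\omega,-1)=3h^-(\omega),\quad
    r_h(\omega,0)=3\bigl(1-\abs{h(\omega)}\bigr).
  \]
  Then $r_h$ is a probability density with respect to $\mu_0$. Under $r_h\,d\mu_0$, the random variable $(\omega,s)\mapsto sf(\omega)$ has mean $\int fh\,d\mu$, and its modulus has mean $\int\abs{fh}\,d\mu$. Let $\nu=\mu_0^N$, and define
  \[
    Af=\frac1N\sum_{i=1}^Ns_if(\omega_i),\qquad
    \rho_h=\prod_{i=1}^Nr_h(\omega_i,s_i).
  \]
  Clearly, $\norm{A}\le1$ and $0\le\rho_h\le3^N$. Under $\rho_h\,d\nu$, the function $Af$ is the mean of $N$ independent copies of $sf(\omega)$. This gives \eqref{s1}. If $f\in H$, then $Af'$ has variance at most $t^2/N$ under $\rho_h\,d\nu$, so that
  \[
    \int\abs{Af}\rho_h\,d\nu
    \le\Bigabs{\int f'h\,d\mu}+\frac{t}{\sqrt N}+\norm{f''}_1
    \le\Bigabs{\int fh\,d\mu}+\delta.\qedhere
  \]
\end{proof}

We now describe a construction which will be used twice. Suppose that we are given a Banach space $E$, operators $T_j\colon E\to L_1(\mu_j)$, $j\in\N$, where each $\mu_j$ is a probability measure, and a set $W\subseteq B_E$ such that each $T_jW$ is relatively weakly compact. Suppose that we are also given $\varepsilon>0$ and a non-empty set $\mathcal H$ of sequences $h=(h_j)$ with $h_j\in B_{L_\infty(\mu_j)}$.

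Apply Lemma~\ref{sample} to $T_jW$ and $\delta_j=\varepsilon2^{-j}$. Denote the resulting measure and operator by $\nu_j$ and $A_j$, and the function which corresponds to $h_j$ by $\rho_{j,h}$. Put $S_j=A_jT_j$ and $c_j=\delta_j/(1+\norm{S_j})$. For a sequence $y=(y_j)$ with $y_j\in L_1(\nu_j)$, put
\begin{equation}\label{norm}
  \norm{y}=\max\Bigl\{\sup_{h\in\mathcal H}\sum_j\int\abs{y_j}\rho_{j,h}\,d\nu_j,\
    \sum_jc_j\norm{y_j}_1\Bigr\}.
\end{equation}
Let $Q_ny=(0,\dots,0,y_{n+1},y_{n+2},\dots)$, and let $Y$ be the set of all $y$ with $\norm{Q_ny}\to0$.

On the $j$-th coordinate, \eqref{norm} is equivalent to the norm of $L_1(\nu_j)$, because $c_j>0$ and the functions $\rho_{j,h}$ are bounded uniformly in $h$. The sequences of finite norm form a Banach lattice, and $Y$ is the closure in it of the ideal of finitely supported sequences. Thus, $Y$ is a Banach lattice, and the spaces $L_1(\nu_j)$ form an unconditional decomposition of $Y$ into bands. These bands are order continuous, and $Q_n\to0$ uniformly on order intervals; hence $Y$ is order continuous. A sequence of sufficiently small positive constants is a weak unit in $Y$. Finally, for $x\in E$ we put $Sx=(S_jx)_j$. Note that
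\begin{equation}\label{cj}
  \sum_{j>n}c_j\norm{S_jx}_1\le\varepsilon2^{-n}\norm{x}\qquad(n\ge0).
\end{equation}

\begin{theorem}\label{hull}
  Let $X$ be an order continuous Banach lattice with a weak unit, and let $W\subseteq X$ be weakly compact. Then there are an order continuous Banach lattice $Y$ with a weak unit and a linear isometry $S\colon X\to Y$ such that $\sol(SW)$ is relatively weakly compact.
\end{theorem}

\begin{proof}
  We may assume that $W\subseteq B_X$. Fix an AL-representation $X\subseteq L_1(\mu)$. Define $T_j\colon X\to L_1(\mu)$ by $T_jx=jx$. Let $\mathcal H$ consist of the sequences
  \[
    h_j=\tfrac1j\,g\,\chi_{\{j-1\le\abs{g}<j\}},\qquad g\in B_{X^*}.
  \]
  Let $Y$ and $S$ be as above, with $\varepsilon=1$. By \eqref{s1}, for $h$ and $g$ as in the last formula and for $n\ge0$,
  \[
    \sum_{j>n}\int\abs{S_jx}\rho_{j,h}\,d\nu_j
    \le\int_{\{\abs{g}\ge n\}}\abs{xg}\,d\mu
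    \le\bignorm{x\chi_{\{\abs{g}\ge n\}}}.
  \]
  Since $n\mu\{\abs{g}\ge n\}\le\norm{\one}$, the right side tends to zero uniformly in $g$. Together with \eqref{cj}, this shows that $Sx\in Y$ and $\norm{Sx}\le\norm{x}$. The other half of \eqref{s1} yields
  \[
    \norm{Sx}\ge\sum_j\Bigabs{\int(T_jx)h_j\,d\mu}\ge\abs{g(x)}.
  \]
  Hence, $S$ is an isometry.

  Let $y^k\in Y$ and $x^k\in W$ satisfy $\abs{y^k}\le\abs{Sx^k}$. Each set $S_jW$ is uniformly integrable. Passing to a subsequence, we may therefore assume that $x^k\goesw x$ in $X$ and that, for every $j$, we have $y^k_j\goesw y_j$ and $\abs{S_jx^k}\goesw z_j$ in $L_1(\nu_j)$. Then $\abs{y_j}\le z_j$. We claim that $z=(z_j)$ lies in $Y$. For $h\in\mathcal H$, it follows from \eqref{s2} and \eqref{s1} that
  \begin{align*}
    \int z_j\rho_{j,h}\,d\nu_j
    &=\lim_k\int\abs{S_jx^k}\rho_{j,h}\,d\nu_j
    \le\lim_k\Bigabs{\int(T_jx^k)h_j\,d\mu}+2^{-j}\\
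    &=\Bigabs{\int(T_jx)h_j\,d\mu}+2^{-j}
    \le\int\abs{S_jx}\rho_{j,h}\,d\nu_j+2^{-j}.
  \end{align*}
  Also, $c_j\norm{z_j}_1\le2^{-j}$. Thus, $\norm{Q_nz}\le\norm{Q_nSx}+2^{-n}\to0$. This proves the claim; hence $y=(y_j)$ lies in $Y$ as well.

  It is left to check that $y^k\goesw y$. Let $f\in Y^*_+$ and $\eta>0$. Since $SW$ is weakly compact, \cite[Theorem~4.37]{AB} provides $u\in Y_+$ such that $f\bigl((\abs{Sw}-u)^+\bigr)<\eta$ for all $w\in W$. From $\abs{Q_ny^k}\le Q_nu+(\abs{Sx^k}-u)^+$ we get
  \[
    \bigl\lvert f\bigl(Q_n(y^k-y)\bigr)\bigr\rvert
    \le\norm{f}\bigl(\norm{Q_nu}+\norm{Q_ny}\bigr)+\eta
  \]
  for all $k$ and $n$. The right side is less than $2\eta$ for some $n$. For this $n$ we have $(I-Q_n)(y^k-y)\goesw0$. Hence, $f(y^k-y)\to0$.
\end{proof}

\begin{remark}
  The isometry $S$ cannot be a lattice homomorphism unless $\sol W$ is already relatively weakly compact in $X$. The lattices in which this holds for all weakly compact $W$ are described in \cite[Theorem~2.4]{CW}.
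\end{remark}

\begin{theorem}\label{reflexive}
  Let $X$ be an order continuous Banach lattice with a weak unit, $T\colon E\to X$ a weakly compact operator, and $\varepsilon>0$. Then there are a reflexive Banach lattice $R$ with a weak unit and an operator $U\colon E\to R$ such that
  \[
    \norm{Tx}\le\norm{Ux}\le\norm{Tx}+\varepsilon\norm{x}\qquad(x\in E).
  \]
  In particular, $T$ factors through a subspace of $R$, and every reflexive subspace of $X$ is $(1+\varepsilon)$-isomorphic to a subspace of a reflexive Banach lattice.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{hull} to $W=\overline{TB_E}$, and then apply Lemma~\ref{DFJP} to $ST$. The map $Ux\mapsto Tx$ extends to a contraction on $\overline{UE}$. For the last statement, let $T$ be the inclusion map.
\end{proof}

\begin{corollary}
  Every separable reflexive subspace of an order continuous Banach lattice is, for every $\varepsilon>0$, $(1+\varepsilon)$-isomorphic to a subspace of a reflexive Banach lattice.
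\end{corollary}

\section{When does a space embed into an order continuous lattice?}

The construction of the preceding section does not need a lattice to start from. Let $E$ be a Banach space. We call a non-empty set $\mathcal K$ of sequences $(x_j^*)$ in $E^*$ \term{admissible} if there are probability measures $\mu_j$ and operators $T_j\colon E\to L_1(\mu_j)$ such that, for every $x\in E$,
\begin{gather}
  \sup_{\mathcal K}\,\abs{x_j^*(x)}\le\norm{T_jx}\quad\text{for all }j,\label{a1}\\
  \sup_{\mathcal K}\sum_{j>n}\abs{x_j^*(x)}\to0\quad\text{as }n\to\infty.\label{a2}
\end{gather}
In this case, we put $p_{\mathcal K}(x)=\sup_{\mathcal K}\sum_j\abs{x_j^*(x)}$. This seminorm is finite and lower semicontinuous, hence continuous.

\begin{proposition}\label{realize}
  Suppose that $E$ has no complemented subspace isomorphic to $\ell_1$. Let $\mathcal K$ be admissible and $\varepsilon>0$. Then there are an order continuous Banach lattice $Y$ with a weak unit and an operator $S\colon E\to Y$ such that
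  \[
    p_{\mathcal K}(x)\le\norm{Sx}\le p_{\mathcal K}(x)+\varepsilon\norm{x}\qquad(x\in E).
  \]
  If $E$ is reflexive, then $Y$ may be chosen reflexive.
\end{proposition}

\begin{proof}
  Each $T_j$ is weakly compact. Indeed, otherwise there is a bounded sequence $(x_n)$ such that $(T_jx_n)_n$ is equivalent to the basis of $\ell_1$ and spans a complemented subspace; see \cite{KP} or \cite[Theorem~5.2.9]{AK}. Then $(x_n)$ spans a complemented copy of $\ell_1$ in $E$.

  For each $(x_j^*)\in\mathcal K$, use \eqref{a1} and the Hahn--Banach theorem to choose $h_j\in B_{L_\infty(\mu_j)}$ with $x_j^*=T_j^*h_j$. Let $\mathcal H$ be the set of the resulting sequences, and carry out the construction of Section~3 with $W=B_E$. By \eqref{s1}, \eqref{s2}, and homogeneity,
  \[
    \abs{x_j^*(x)}\le\int\abs{S_jx}\rho_{j,h}\,d\nu_j
    \le\abs{x_j^*(x)}+\varepsilon2^{-j}\norm{x}.
  \]
  In view of \eqref{a2} and \eqref{cj}, we have $Sx\in Y$, and the required estimate holds. If $E$ is reflexive, then $S$ is weakly compact. In this case, use $\varepsilon/2$ in place of $\varepsilon$ and apply Theorem~\ref{reflexive} to $S$.
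\end{proof}

The next theorem may be viewed as a global form of the Kadec--Pe{\l}czy\'nski dichotomy, together with its converse. No bound on the isomorphism constants is assumed in (ii).

\begin{theorem}\label{char}
  Suppose that $E$ has no complemented subspace isomorphic to $\ell_1$. The following are equivalent:
  \begin{enumerate}
  \item $E$ embeds into an order continuous Banach lattice with a weak unit;
  \item $E$ embeds into a Banach space with an unconditional Schauder decomposition $(Z_j)$ such that each $Z_j$ embeds into $L_1(\mu_j)$ for some probability measure $\mu_j$;
  \item there is an admissible set $\mathcal K$ such that every $x^*\in B_{E^*}$ is the pointwise sum of a sequence in $\mathcal K$.
  \end{enumerate}
  If $E$ is reflexive, then they are also equivalent to
  \begin{enumerate}\setcounter{enumi}{3}
  \item $E$ embeds into a reflexive Banach lattice with a weak unit.
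  \end{enumerate}
  If $E$ is separable, then the words ``with a weak unit'' may be omitted.
\end{theorem}

\begin{proof}
  (i)$\Rightarrow$(ii) The lattice $Y$ constructed in the proof of Theorem~\ref{hull}, with $W=\{0\}$, has such a decomposition.

  (ii)$\Rightarrow$(iii) Let $J\colon E\to Z=\bigoplus_jZ_j$ satisfy $\norm{Jx}\ge\norm{x}$, and let $P_j$ be the coordinate projections. Choose operators $U_j\colon Z_j\to L_1(\mu_j)$ with $\norm{U_jz}\ge\norm{z}$, and put $T_j=U_jP_jJ$. Let $\mathcal K$ consist of the sequences $(z^*P_jJ)_j$, $z^*\in B_{Z^*}$. Then \eqref{a1} is clear, and \eqref{a2} holds because $\sum_jP_jJx$ converges unconditionally. Every $x^*\in B_{E^*}$ is of the form $z^*J$ with $z^*\in B_{Z^*}$.

  If (iii) holds, then $p_{\mathcal K}(x)\ge\norm{x}$. So Proposition~\ref{realize} gives (i), and it gives (iv) when $E$ is reflexive. Clearly, (iv) implies (i). The last statement follows by passing to the band generated by the image of $E$.
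\end{proof}

Applied to $E^*$, the theorem also describes the separable quotients $E$ of reflexive Banach lattices. It produces embeddings of spaces which come with no lattice structure.

\begin{example}
  Let $F$ be any Banach space which is continuously included in a Hilbert space $H$, and let $0<\theta<1<q<\infty$. The real interpolation space $(H,F)_{\theta,q}$ embeds into a reflexive Banach lattice. Indeed, the norms
  \[
    \norm{x}_j=2^{j\theta}\inf\bigl\{\norm{a}_H+2^{-j}\norm{b}_F : x=a+b\bigr\},\qquad j\in\N,
  \]
  are equivalent norms on $H$, and $(H,F)_{\theta,q}$ is isomorphic to the diagonal of the $\ell_q$-sum of the spaces $(H,\norm{\cdot}_j)$. This sum is reflexive. It satisfies (ii), because $H$ embeds into an $L_1$-space by means of Gaussian variables.
\end{example}

We now show that the summands in (ii) cannot be taken from a larger class of this kind. For $Z=\ell_1$ and $p=1$, the next result shows that the assumption on $\ell_1$ is needed in Theorem~\ref{char}. For $Z=\ell_p$ with $p>2$, it shows that summands isomorphic to $\ell_p$ cannot be allowed.

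\begin{proposition}
  Let $Z$ be a separable Banach space which is not isomorphic to a reflexive subspace of $L_1$, and let $1\le p<\infty$. There are spaces $Z_m$, $m\ge2$, each isomorphic to $\ell_p(Z)$, whose $\ell_2$-sum does not embed into an order continuous Banach lattice.
\end{proposition}

\begin{proof}
  Let $(v_k)$ be dense in the unit sphere of $Z$, with norming functionals $v_k^*$. Let $Z_m$ be $\ell_p(\mathcal S_m;Z)$ with the equivalent norm
  \[
    \norm{a}=\max\Bigl\{\tfrac1m\norm{a}_p,\
      \sup_{l_1,\dots,l_m}\Bigabs{\sum_{i=1}^mv_{l_i}^*\bigl(a_{(l_1,\dots,l_{i-1})}\bigr)}\Bigr\}.
  \]
  Given $k_1,\dots,k_m$, let $a^i$ have the value $v_{k_i}$ at $(k_1,\dots,k_{i-1})$ and vanish elsewhere. Then $\norm{\sum a^i}\ge m$ and $\norm{\sum(-1)^ia^i}\le2$. To see the latter, let $j$ be the first index with $l_j\ne k_j$, if there is one. The terms with $i<j$ equal $(-1)^i$, the $j$-th term has modulus at most one, and the remaining terms vanish.

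  Suppose that $J$ embeds the $\ell_2$-sum into an order continuous Banach lattice $X$, with $\norm{Ja}\ge\norm{a}$. We may assume that $X$ has an AL-representation. Every copy of $Z$ in $X$ contains a normalized un-null sequence. Otherwise, convergence in measure would imply norm convergence on this copy, so $Z$ would embed into $L_1$. By the theorem of Koml\'os \cite{Kom}, every bounded sequence in the copy would have a subsequence with Ces\`aro means convergent in measure, hence in norm. Thus, $Z$ would have the Banach--Saks property and be reflexive.

  We can therefore choose $k_1,\dots,k_m$ one after another so that $\bignorm{\abs{Ja^i}\wedge\abs{Ja^j}}<m^{-2}$ for $i<j$. Now \eqref{signs} gives $m\le2\norm{J}+1$, which fails for large $m$.
\end{proof}

Johnson and Zheng \cite{JZ} proved that a separable reflexive space embeds into a space with an unconditional basis iff every normalized weakly null tree in it has an unconditional branch. Here a tree is a family $(x_t)$ indexed by all non-empty finite sequences of positive integers. The natural analogue for lattices is the following condition.
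\begin{itemize}
\item[$(*)$] There is an operator $T\colon E\to L_1$ such that every normalized tree with $\lim_k\norm{Tx_{sk}}=0$ for all $s$ has an unconditional branch.
\end{itemize}
By \eqref{un} and the proof of \cite[Theorem~3.2]{DOT}, every separable subspace of an order continuous Banach lattice satisfies $(*)$. However, $(*)$ cannot replace (iii).

\begin{example}
  We construct a separable reflexive space which satisfies $(*)$ but does not embed into an order continuous Banach lattice. Let $\mathcal C_m$ be the set of chains in $\mathcal T_m$ with at least two elements. The unit vectors $e_c$ of $\ell_3(\mathcal T_m)\oplus_1\ell_2(\mathcal C_m)$ are thus indexed by all non-empty chains. For a branch $\beta=(t_1,\dots,t_m)$ and signs $\epsilon=(\epsilon_i)$, put
  \[
    y_{\beta,\epsilon}=\sum_{\emptyset\ne c\subseteq\beta}\Bigl(\prod_{t_i\in c}\epsilon_i\Bigr)e_c.
  \]
  Let $E_m$ be this space with the equivalent norm whose unit ball is the closed absolutely convex hull of the old ball and all the vectors $y_{\beta,\epsilon}$. We claim that
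  \begin{equation}\label{l3}
    \tfrac12\norm{z}_3\le\norm{z}\le\norm{z}_3\qquad\bigl(z\in\ell_3(\mathcal T_m)\bigr).
  \end{equation}
  We use a Riesz product. For $b$ in the unit ball of $\ell_{3/2}(\mathcal T_m)$, define an extension $f$ of $b$ by $f(e_c)=\operatorname{Im}\prod_{t\in c}(\sqrt{-1}\,b_t)$. Since $\norm{b}_2\le1$, we have $\sum_{c\in\mathcal C_m}f(e_c)^2\le\sum_{l\ge2}1/l!<1$ and
  \[
    \abs{f(y_{\beta,\epsilon})}
    =\Bigabs{\operatorname{Im}\prod_{i=1}^m\bigl(1+\sqrt{-1}\,\epsilon_ib_{t_i}\bigr)}\le\sqrt e<2.
  \]
  Hence $\norm{f}\le2$, and \eqref{l3} follows. Let $E$ be the $\ell_3$-sum of the spaces $E_m$.

  Let $T\colon E\to\ell_2\subseteq L_1$ be an injective diagonal operator which is a multiple of an isometry on each $\ell_2(\mathcal C_m)$. A bounded sequence with $Tx_k\to0$ is weakly null, and its components in each $\ell_2(\mathcal C_m)$ are norm null. Thus, a tree as in $(*)$ has a branch which is an arbitrarily small perturbation of a finitely supported sequence $(x_i)$ of the following form. There are integers $0=M_0<M_1<\dots$ such that $x_i(m)=0$ for $m>M_i$. For $m\le M_{i-1}$, the coordinate $x_i(m)$ lies in $\ell_3(\mathcal T_m)$ and vanishes on a finite set, which we may prescribe once $x_1,\dots,x_{i-1}$ are chosen.

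  For $M_{i-1}<m\le M_i$, put $v=x_i(m)$. We arrange that the vectors $x_j(m)$, $j>i$, are disjoint, and that a fixed norming functional of $v$ is bounded by $\frac14\norm{\cdot}_3$ on their span. For $z$ in this span and $a\in\mathbb R$, the norm $\norm{av+z}$ is then at least $\norm{av}-\frac14\norm{z}_3$, and also at least $\frac12\norm{z}_3-\norm{av}$. So it is equivalent to $\norm{av}+\norm{z}_3$, with absolute constants. Summing the cubes over $m$, we see that $(x_i)$ is equivalent to the basis of $\ell_3$. This proves $(*)$.

  Suppose that $J$ embeds $E$ into an order continuous lattice $X\subseteq L_1(\mu)$, with $\norm{Jx}\ge\norm{x}$. Since $L_1(\mu)$ has cotype $2$, \eqref{l3} implies that $\lim_k\norm{Je_{sk}}_1=0$ for every $s\in\mathcal S_m$. By \eqref{un}, there is a branch $\beta=(t_i)$ with $\bignorm{\abs{Je_{t_i}}\wedge\abs{Je_{t_j}}}<m^{-2}$ for $i<j$. As $e_{t_i}=2^{-m}\sum_\epsilon\epsilon_iy_{\beta,\epsilon}$, we have $\bigvee_i\abs{Je_{t_i}}\le2^{-m}\sum_\epsilon\abs{Jy_{\beta,\epsilon}}$. Now \eqref{sup} and \eqref{l3} give $\frac12m^{1/3}\le\norm{J}+1$ for all $m$; a contradiction.
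\end{example}

\section{Weakly compact sets are shellable}

Following \cite{LAT}, we say that a subset $W$ of a Banach space $X$ is \term{shellable by reflexive Banach lattices} if $W\subseteq VB_R$ for some reflexive Banach lattice $R$ and some operator $V\colon R\to X$. Weakly compact subsets of $C[0,1]$ need not have this property \cite{Tal,LAT}. We show that those of order continuous lattices with a weak unit do.

In this section, $X$ is an order continuous Banach lattice with a weak unit and a fixed AL-representation in $L_1(\mu)$. For $t>0$ and $x\in X$, put $[x]_t=(x\wedge t\one)\vee(-t\one)$. Truncation is not weakly continuous in general, but an average of truncations at sparse levels almost is.

\begin{lemma}\label{trunc}
  Let $W\subseteq B_X$ be weakly compact, $t_0>0$, and $L\in\N$. There are levels $t_0<t_1<\dots<t_L$ such that the map $\tau(x)=\frac1L\sum_{i=1}^L[x]_{t_i}$ has the following property: if $w^k\in W$, $w^k\goesw w$, and $\tau(w^k)\goesw v$, then $\norm{v-\tau(w)}\le3/L$.
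\end{lemma}

\begin{proof}
  Put $\beta(t)=\sup_{w\in W}\bignorm{w-[w]_t}_1$. Since $W$ is uniformly integrable, $\beta(t)\to0$ as $t\to\infty$. By \eqref{un}, we can choose $t_l>t_{l-1}$ successively so that
  \[
    \bignorm{\abs{x}\wedge2t_{l-1}\one}\le2/L^2
    \quad\text{whenever }x\in X\text{ and }\norm{x}_1\le2\beta(t_l).
  \]
  Let $w^k$, $w$, and $v$ be as in the statement. Passing to a subsequence, we may assume that $\abs{w^k}\goesw z$ in $L_1(\mu)$ and $[w^k]_{t_i}-[w]_{t_i}\goesw v_i$ in $X$ for $i=1,\dots,L$. Then $v-\tau(w)=\frac1L\sum_iv_i$, and
  \[
    \abs{v_i}\le2t_i\one,\qquad\abs{v_i}\le z+\abs{w},\qquad\norm{v_i}_1\le2\beta(t_i).
  \]
  The last estimate holds because $v_i$ is also the weak limit of $([w^k]_{t_i}-w^k)+(w-[w]_{t_i})$.

  For $g\in B_{X^*}$ and $n\in\N$ we have $\int z(\abs{g}\wedge n)\,d\mu=\lim_k\int\abs{w^k}(\abs{g}\wedge n)\,d\mu\le1$. Hence $\int z\abs{g}\,d\mu\le1$, and it follows that $\bignorm{\bigvee_i\abs{v_i}}\le2$. For $i<l$, the choice of $t_l$ gives $\bignorm{\abs{v_i}\wedge\abs{v_l}}\le2/L^2$. By \eqref{sup}, $\norm{\sum_iv_i}\le3$.
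\end{proof}

\begin{theorem}\label{shell}
  Every weakly compact subset $W$ of an order continuous Banach lattice with a weak unit is shellable by reflexive Banach lattices.
\end{theorem}

\begin{proof}
  We may assume that $W\subseteq B_X$. Put $M_0=0$ and $\tau_0=0$. For $j\ge1$, let $\tau_j$ be given by Lemma~\ref{trunc} with $t_0=M_{j-1}+1$ and $L=2^j$, and let $M_j$ be its top level. For $w\in W$, put $w_j=\tau_j(w)-\tau_{j-1}(w)$. The function $\tau_j(w)$ has the sign of $w$, and $\abs{w}\wedge M_{j-1}\le\abs{\tau_j(w)}\le\abs{w}\wedge M_j$. Therefore,
  \[
    \abs{w_j}\le M_j\one,\qquad\sum_jw_j=w,\qquad
    \sum_{j>n}\abs{w_j}\le\bigl(\abs{w}-M_{n-1}\one\bigr)^+.
  \]
  For $g\in X^*$, the set $gW$ is uniformly integrable, while $\mu\{\abs{w}>M_n\}\to0$ uniformly on $W$. Hence,
  \begin{equation}\label{tails}
    \sup_{w\in W}\sum_{j>n}\abs{g(w_j)}\to0\qquad(g\in X^*).
  \end{equation}

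  We claim that the set $\widetilde W=\bigl\{\sum_j\theta_jw_j : w\in W,\ \abs{\theta_j}\le1\bigr\}$ is relatively weakly compact. Consider a sequence $u^k=\sum_j\theta_j^kw_j^k$ in it. We may assume that $w^k\goesw w$ and that $\theta_j^k\to\theta_j$ and $w_j^k\goesw v_j$ for every $j$. Lemma~\ref{trunc}, applied to $\tau_j$ and $\tau_{j-1}$, gives $\norm{v_j-w_j}\le9\cdot2^{-j}$. So the series $u=\sum_j\theta_jv_j$ converges in $X$, and \eqref{tails} yields $u^k\goesw u$.

  By \cite{DFJP}, there is a reflexive Banach space $F$, with a continuous inclusion $I\colon F\to X$, such that $B_F$ contains $\widetilde W$ and $[-\one,\one]$. Since $I$ is injective and $F$ is reflexive, $I^*X^*$ is norm dense in $F^*$. For $g\in X^*$ we have $\norm{g}_1\le\norm{I^*g}$. So there is an operator $T\colon F^*\to L_1(\mu)$ with $TI^*g=g$.

  View $\mathcal K=\{(w_j) : w\in W\}$ as a set of sequences of functionals on $F^*$. By density, $\abs{f(w_j)}\le\norm{M_jTf}$ for all $f\in F^*$. It follows from $\widetilde W\subseteq B_F$ that $\sum_j\abs{f(w_j)}\le\norm{f}$, so \eqref{tails} extends from $I^*X^*$ to all of $F^*$. Thus, $\mathcal K$ is admissible. Again by density, $\abs{f(w)}\le p_{\mathcal K}(f)$ for $w\in W$ and $f\in F^*$.

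  Proposition~\ref{realize} now gives a reflexive Banach lattice $R$ and an operator $S\colon F^*\to R$ with $\abs{f(w)}\le\norm{Sf}$. By the Hahn--Banach theorem, $W\subseteq IS^*B_{R^*}$.
\end{proof}

\begin{corollary}\label{quotient}
  Every weakly compact operator into an order continuous Banach lattice with a weak unit factors through a quotient of a reflexive Banach lattice. Every weakly compact operator from $\ell_1$ into an order continuous Banach lattice factors through a reflexive Banach lattice.
\end{corollary}

\begin{proof}
  If $TB_E\subseteq VB_R$, then $T$ factors through $R/\ker V$. If $E=\ell_1$, then the range of $T$ lies in a band with a weak unit, and the operator from $\ell_1$ to $R/\ker V$ lifts to $R$.
\end{proof}

\section{Two counterexamples}

In this section, we show that the words ``subspace'' and ``quotient'' cannot be removed from our factorization results, and that the weak unit is needed in Theorem~\ref{reflexive}. One construction serves both purposes.

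For a sequence $(y_k)$ of positive vectors in a Banach lattice, put
\[
  \theta\bigl((y_k)_k\bigr)=\inf\Bignorm{\Bigl(\sum_k\lambda_ky_k^2\Bigr)^{1/2}},
\]
where the infimum is over all finitely supported sequences $\lambda_k\ge0$ with $\sum_k\lambda_k=1$.

\begin{lemma}\label{KB}
  Let $(x_{n,k})$ be a double sequence in a KB-space $X$. Suppose that there is a constant $C$ such that
  \[
    \Bignorm{\sum_{n\le N}\sum_{k\ge N}\epsilon_{n,k}a_kx_{n,k}}\le C
  \]
  for all $N$, all signs $\epsilon_{n,k}$, and all finitely supported $(a_k)$ with $\sum a_k^2=1$. Then $\theta\bigl((\abs{x_{n,k}}\wedge u_n)_k\bigr)\to0$ as $n\to\infty$ for every sequence $(u_n)$ in $X_+$.
\end{lemma}

\begin{proof}
  Choose $e\in X_+$ whose principal ideal contains all $x_{n,k}$ and all $u_n$. We work in an AL-representation of the band generated by $e$, with $e=\one$. Put $y_{n,k}=\abs{x_{n,k}}\wedge u_n$. For each $n$, the sequence $(y_{n,k})_k$ is bounded in $L_\infty(\mu)$. Hence there are an infinite set $K\subseteq\N$ and functions $0\le\sigma_n\in L_\infty(\mu)$ such that, for every $n$, $y_{n,k}^2\to\sigma_n^2$ weakly in $L_2(\mu)$ along $K$.

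  Fix $N$. By Mazur's theorem, there are convex coefficients $(\lambda_k^l)_k$, supported in $K\cap[N,\infty)$, such that $\sum_k\lambda_k^ly_{n,k}^2\to\sigma_n^2$ in $L_2(\mu)$ as $l\to\infty$, for all $n\le N$. A uniformly bounded sequence which converges in measure converges in $X$. Therefore, $\theta\bigl((y_{n,k})_k\bigr)\le\norm{\sigma_n}$, and
  \[
    \Bignorm{\Bigl(\sum_{n\le N}\sigma_n^2\Bigr)^{1/2}}
    \le\sup_l\Bignorm{\Bigl(\sum_{n\le N}\sum_k\lambda_k^lx_{n,k}^2\Bigr)^{1/2}}\le\sqrt2\,C.
  \]
  The last step is Khintchine's inequality, applied pointwise, followed by the hypothesis with $a_k=(\lambda_k^l)^{1/2}$. Since $X$ is a KB-space, $\sigma=(\sum_n\sigma_n^2)^{1/2}$ belongs to $X$. Thus, $\sigma_n\le\sigma$ and $\sigma_n\to0$ a.e., so that $\norm{\sigma_n}\to0$.
\end{proof}

We use a tree version of the double-or-nothing martingale, which is the standard witness that the Haar basis of $L_1$ is conditional. Fix $m\ge4$. Let $r_t$, $t\in\mathcal T_m$, be independent Rademacher functions on $[0,1]$, and put
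\[
  d_t=r_t\prod_{\emptyset\ne s\prec t}(1+r_s).
\]
These functions are orthogonal, and $\norm{d_t}_2\le2^{m/2}$. For every branch $(t_i)$ we have
\begin{equation}\label{branch}
  \Bignorm{\sum_{i=1}^md_{t_i}}_1\le2
  \quad\text{and}\quad
  \Bignorm{\sum_{i=1}^m(-1)^id_{t_i}}_1\ge\frac m2.
\end{equation}
Indeed, the first sum equals $\prod_i(1+r_{t_i})-1$. The set on which $j$ is the first index with $r_{t_j}=-1$ has measure $2^{-j}$. On this set, the second sum equals $\frac13\bigl(4(-2)^{j-1}-1\bigr)$, which has modulus at least $2^{j-1}$.

Let $\Gamma$ be an infinite set. Let $U_m$ be the $\ell_2$-sum over $k\in\N$ of the spaces $\ell_{k+1}\bigl(\Gamma;\ell_2(\mathcal S_m)\bigr)$. We view $U_m$ as the reflexive Banach lattice of families $a=(a_{t,\gamma})$, indexed by $\mathcal T_m\times\Gamma$, with
\[
  \norm{a}_{U_m}^2=\sum_{k\in\N}\Bigl(\sum_{\gamma\in\Gamma}
    \Bigl(\sum_{s\in\mathcal S_m}a_{sk,\gamma}^2\Bigr)^{\frac{k+1}2}\Bigr)^{\frac2{k+1}}.
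\]
Denote its unit vectors by $e_{t,\gamma}$. Put $D_{m,\gamma}a=\sum_ta_{t,\gamma}d_t\in L_1$. By orthogonality, $\norm{D_{m,\gamma}a}_1\le2^{m/2}\norm{a}_{U_m}$. Since finitely supported families are dense, $(D_{m,\gamma}a)_\gamma\in c_0(\Gamma;L_1)$. Let $G_m$ be $U_m$ with the equivalent norm
\[
  \norm{a}=\max\bigl\{\norm{a}_{U_m},\ \sup\nolimits_\gamma\norm{D_{m,\gamma}a}_1\bigr\},
\]
and let $G(\Gamma)$ be the $\ell_2$-sum of the spaces $G_m$, $m\ge4$.

The space $G(\Gamma)$ is reflexive. It is isometric to a subspace of the $\ell_2$-sum of the lattices $U_m\oplus_\infty c_0(\Gamma;L_1)$, which is order continuous. The maps $D_{m,\gamma}$ are the coordinates of a contraction $D$ from $G(\Gamma)$ into a $c_0$-sum of copies of $L_1$. Having a reflexive domain, $D$ is weakly compact.

\begin{theorem}\label{counter}
  \begin{enumerate}
  \item The weakly compact operator $D\colon G(\N)\to c_0(L_1)$ does not factor through a KB-space.
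  \item If $\Gamma$ is uncountable, then $G(\Gamma)$ is a reflexive subspace of an order continuous Banach lattice which does not embed into a KB-space.
  \end{enumerate}
  In particular, both statements hold with reflexive Banach lattices in place of KB-spaces.
\end{theorem}

\begin{proof}
  Let $X$ be a KB-space and $A\colon G(\Gamma)\to X$ an operator. Fix $m$ and consider the restriction of $A$ to $G_m$. Put
  \[
    \theta_\gamma=\sup\bigl\{\theta\bigl((\abs{Ae_{sk,\gamma}}\wedge u)_k\bigr) :
      s\in\mathcal S_m,\ u\in X_+\bigr\}.
  \]
  We claim that $(\theta_\gamma)\in c_0(\Gamma)$. Let $\gamma_n\in\Gamma$ be distinct and let $s_n\in\mathcal S_m$ be arbitrary. It suffices to show that Lemma~\ref{KB} applies to $x_{n,k}=Ae_{s_nk,\gamma_n}$. Let
  \[
    b=\sum_{n\le N}\sum_{k\ge N}\epsilon_{n,k}a_ke_{s_nk,\gamma_n},
    \qquad\text{where }\sum_ka_k^2=1.
  \]
  Then $\norm{b}_{U_m}^2=\sum_{k\ge N}a_k^2N^{2/(k+1)}\le4$. For $n\le N$, the function $D_{m,\gamma_n}b$ is the product of $\sum_{k\ge N}\epsilon_{n,k}a_kr_{s_nk}$ and an independent non-negative function of integral one. So $\norm{D_{m,\gamma_n}b}_1\le1$. Hence $\norm{b}\le2$, which proves the claim.

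  In each of the two cases, we will find $\gamma\in\Gamma$ and a lattice seminorm $q\le\norm{\cdot}$ on $X$ such that
  \begin{itemize}
  \item[(a)] $q(Aa)\ge\norm{D_{m,\gamma}a}_1$ for all $a\in G_m$;
  \item[(b)] $\inf_kq\bigl(\abs{Ae_{sk,\gamma}}\wedge u\bigr)<m^{-2}$ for all $s\in\mathcal S_m$ and $u\in X_+$.
  \end{itemize}
  This leads to a contradiction. Indeed, using (b) with $u=\sum_{i<j}\abs{x_i}$ at the $j$-th step, we choose a branch $(t_i)$ such that the vectors $x_i=Ae_{t_i,\gamma}$ satisfy $q\bigl(\abs{x_i}\wedge\abs{x_j}\bigr)<m^{-2}$ for $i<j$. By \eqref{branch}, $\norm{\sum_ie_{t_i,\gamma}}=\sqrt m$. Now (a), \eqref{branch}, and \eqref{signs} yield
  \[
    \frac m2\le q\Bigl(\sum_i(-1)^ix_i\Bigr)\le q\Bigl(\sum_ix_i\Bigr)+1\le\norm{A}\sqrt m+1.
  \]
  This fails for large $m$.

  (i) Suppose that $D=BA$, where $\norm{B}\le1$. Let $K_G$ be the Grothendieck constant, and choose $\gamma$ with $K_G\theta_\gamma<m^{-2}$. Let $B_0\colon X\to L_1$ be the $(m,\gamma)$-th coordinate of $B$, and put
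  \[
    q(x)=\sup\bigl\{\norm{B_0w}_1 : \abs{w}\le\abs{x}\bigr\}.
  \]
  By the Riesz Decomposition Property, $q$ is a lattice seminorm. Clearly, $q\le\norm{\cdot}$ and (a) holds. Let $\abs{w_k}\le y_k$, and let $\lambda_k$ be convex coefficients. The Cauchy--Schwarz inequality and Krivine's form of Grothendieck's theorem \cite[Theorem~1.f.14]{LT} give
  \[
    \sum_k\lambda_k\norm{B_0w_k}_1
    \le\Bignorm{\Bigl(\sum_k\lambda_k(B_0w_k)^2\Bigr)^{1/2}}_1
    \le K_G\Bignorm{\Bigl(\sum_k\lambda_ky_k^2\Bigr)^{1/2}}.
  \]
  Hence $\inf_kq(y_k)\le K_G\,\theta\bigl((y_k)_k\bigr)$, and (b) follows.

  (ii) Suppose that $\norm{Aa}\ge\norm{a}$ for all $a$, and let $q$ be the norm of $X$. Then (a) holds. Since $\Gamma$ is uncountable, there is $\gamma$ with $\theta_\gamma=0$. Fix $s$ and a non-zero $u$, and put $y_k=\abs{Ae_{sk,\gamma}}\wedge u$. In an AL-representation of the band generated by $u$, we have $\sum_k\lambda_k\norm{y_k}_1\le\bignorm{(\sum_k\lambda_ky_k^2)^{1/2}}_1$. Thus, $\inf_k\norm{y_k}_1=0$. By \eqref{un}, $\inf_k\norm{y_k}=0$, which gives (b).
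\end{proof}

The domain of $D$ is not given as a Banach lattice. Corollary~\ref{quotient} answers the following question when the domain is $\ell_1$; we do not know the answer in general.

\begin{question}
  Does every weakly compact operator from a Banach lattice into a separable order continuous Banach lattice factor through a reflexive Banach lattice?
\end{question}

\end{document}
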